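\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Open sets of stable anisotropic equilibria\\ of the relativistic Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
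A homogeneous unmagnetized collisionless plasma in whole space is commonly expected to be Weibel unstable whenever its momentum distribution is anisotropic. For centrally symmetric distributions this is known outside a set of infinite codimension. We prove that without central symmetry the expectation fails even generically. Every smooth, rapidly decaying isotropic equilibrium of the relativistic Vlasov-Maxwell system with negative energy derivative is a limit of balls of equilibria which have no growing mode at any wave vector. The balls at distance $\eps$ have radii of order $\eps^2$, and this order is optimal. The interior of the stable set also contains equilibria with arbitrarily anisotropic pressure. For massless particles the opposite holds close to isotropy: the plasma is stable if and only if its angular density is constant in some Lorentz frame. The proofs rest on a representation of the polarization tensor by derivatives of one logarithmic potential.
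\end{abstract}

\section{Introduction}

\paragraph{The relativistic Vlasov-Maxwell system} describes charged particles which interact through their own electromagnetic field. A particle with momentum $p\in\R^3$ has the energy $\gamma=\sqrt{m^2+|p|^2}$ and the velocity $v=p/\gamma$. We take $m=1$, except where the massless case $m=0$ is named explicitly. In the presence of a uniform background which neutralizes charge and current, every distribution $\mu=\mu(p)\ge0$ is an equilibrium with vanishing field. The linearization at $\mu$, posed for $x\in\R^3$, is
\begin{equation}\label{lin}
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+(E+v\times B)\cdot\nabla_p\mu=0\,,\\
&\nabla_x\times B-\partial_tE=\int vf\ud p\,,\qquad \nabla_x\cdot E=\int f\ud p\,,\\
&\nabla_x\times E+\partial_tB=0\,,\qquad \nabla_x\cdot B=0\,.
\end{aligned}
\end{equation}
All equilibria below are bounded and belong to $C^1(\R^3\setminus\{0\})\cap W^{1,1}(\R^3)$. A background of ions at rest corresponds to \emph{current free} equilibria, $\int v\mu\ud p=0$.

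\begin{definition}[Stability]
A growing mode is a nontrivial solution of \eqref{lin} of the form $e^{i(k\cdot x-\omega t)}(f(p),E,B)$ with $k\in\R^3$, $\im\omega>0$, and $f\in L^1(\R^3)$. The equilibrium $\mu$ is called stable if it has no growing mode, and unstable otherwise.
\end{definition}

For electrostatic interactions, Penrose's criterion \cite{Penrose} shows that a Maxwellian tolerates small deformations. With magnetic interactions, an arbitrarily small difference between two temperatures produces long growing waves. This is the Weibel instability \cite{Weibel,Fried}. The subject of this work is the question whether a \emph{generic} equilibrium is unstable.

\paragraph{The centrally symmetric problem -- generic instability:}
Let $\sigma$ be the normalized surface measure on $\Sp$, and define the \emph{angular density}
\[
M(\theta):=4\pi\int_0^\infty \mu(r\theta)\,\frac{r^2\ud r}{\gamma}\,,\qquad\theta\in\Sp\,.
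\]
The prevalence of the instability was pointed out by Kahn \cite{Kahn1} and Furth \cite{Furth} for nonrelativistic plasmas. The relativistic statement is Condition 1-b of Arnold, Lenaghan, and Moore \cite{ALM}.

\begin{proposition}[\cite{ALM}]\label{prop:even}
A smooth, rapidly decaying equilibrium with $\mu(-p)=\mu(p)$ is unstable if $M$ is not constant.
\end{proposition}

This result will not be needed in our proofs. The reason behind it is a sum rule: the trace of the static magnetic response vanishes on average over the directions of $k$. Screening in one direction is therefore paid for by antiscreening in another. In particular, the stable even equilibria lie in a subspace of infinite codimension.

Much less is known without central symmetry. This case is excluded in \cite{ALM}, where it is noted that boosted isotropic equilibria are exceptions to Proposition~\ref{prop:even}. It was taken up by Kahn \cite{Kahn2} and by Baranov \cite{Baranov}, who concludes that stability selects a narrow class of almost spherical distributions. (These two papers were not available to us in full, and we claim no priority for the qualitative idea that asymmetry can be stabilizing.) For counterstreaming beams, asymmetry reduces growth rates through space charge effects \cite{Tzoufras}. More recently Silva, Afeyan, and Silva \cite[Section IV]{SAS}, working nonrelativistically, conjectured that any anisotropy of a current free distribution gives rise to the instability. In the mathematical literature, Han-Kwan, Nguyen, and Rousset \cite{HNR} prove stability and linear Landau damping for \eqref{lin} with radial $\mu$. The criteria of Lin and Strauss \cite{LS} apply to monotone equilibria and to perturbations which share a continuous symmetry with them. To our knowledge it has not been decided whether the stable set has an interior point.

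\paragraph{Difficulties -- results -- open questions:}
We show that it has, and that such points accumulate at the thermal equilibrium. There are three obstacles:
\begin{itemize}
\item Isotropic equilibria are only marginally stable. In every direction, two magnetic modes have the phase velocity zero in the long wave limit.
\item The sum rule remains true without symmetry. Hence no perturbation stabilizes all these modes to first order.
\item The equilibria in an open set have no symmetry, so that no energy-Casimir functional is available and the polarizations do not decouple.
\end{itemize}
We express the dispersion matrix through a logarithmic potential $\Psi(z,n)$, where $z$ is the phase velocity and $n$ the direction of $k$. For small $z$ and $k$ and for weak anisotropy, its magnetic block is roughly
\[
(-iaz+bz^2)\,\Id-\nabla^2\Psi(0,n)\,,\qquad a,b>0\,,
\]
with the Hessian $\nabla^2$ on the sphere. An odd perturbation of size $\eps$ makes the last term imaginary. The marginal modes then travel with real velocities of order $\eps$, and the term $bz^2$ damps them. We choose a tetrahedral perturbation, for which the few modes remaining at rest can be damped by an even correction of size $\eps^2$. Its radial profile is used for removing a further term of the same order. For massless particles the radial profile has no influence, and this term turns out to be dominant and destabilizing.

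The following questions are not answered here:
\begin{itemize}
\item Our results are spectral. Decay rates for \eqref{lin} and the nonlinear dynamics close to the new equilibria remain to be studied.
\item For massless particles we classify the stable plasmas only close to isotropy. We do not know if there are others at a large distance.
\end{itemize}

The theorems are stated in Section~\ref{sec:main}, and the dispersion matrix is computed in Section~\ref{sec:disp}. Section~\ref{sec:stab} contains the construction of the stable equilibria. A necessary condition for stability is derived in Section~\ref{sec:nec} and applied to massless particles in Section~\ref{sec:massless}. Two appendices deal with spherical harmonics and with Lorentz invariance.

\section{Main results}\label{sec:main}

\subsection*{Open sets of stable equilibria}

We fix a Schwartz function
\[
\mu_0(p)=\Phi(\gamma)\,,\qquad \Phi\in C^\infty([1,\infty))\,,\quad\Phi'<0\,.
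\]
Examples are Gaussians and the Maxwell-J\"uttner distributions, $\Phi(\gamma)=c\,e^{-\gamma/\Theta}$, of any density and temperature. Let $X$ be the Banach space of all real $h\in C^7(\R^3)$ with
\[
\|h\|_X:=\max_{|\alpha|\le7}\ \sup_p\gamma^{26}|\partial^\alpha h|+\sup_p\frac{|\nabla_p h|}{|\Phi'(\gamma)|}<\infty\,.
\]
It contains $\mu_0$ and $C_c^\infty(\R^3)$. The second term excludes bumps on the tail of the distribution. Integration along rays gives $|h|\le C\|h\|_X\,\mu_0$, so that all functions close to $\mu_0$ in $X$ are positive.

\begin{theorem}[The Weibel instability is not generic]\label{th:open}
There exist $c,\eps_0>0$, an odd function $h_1$, and an even function $h_2$, both in $C_c^\infty(\R^3)$ and with vanishing mass and current, such that for $0<\eps\le\eps_0$ every $\mu\in X$ with
\[
\|\mu-\mu_0-\eps h_1-\eps^2h_2\|_X\le c\,\eps^2
\]
is positive and stable. In particular, $\mu_0$ is a limit of interior points of the set of stable equilibria, both in $X$ and in its subspace of current free functions.
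\end{theorem}

\begin{remark}
a) The function $h_1$ is the product of $p_1p_2p_3$ with a radial function.\\
b) At $\mu_0$ the inverse of the dispersion matrix is unbounded for small wave numbers and phase velocities. This singularity is behind the slow time scale $|k|^{-3}$ found in \cite{HNR}. For the equilibria of the theorem the inverse is bounded there (Lemma~\ref{lem:slow}). In this sense they screen static magnetic fields in all directions.
\end{remark}

\begin{corollary}[Large anisotropy]\label{cor:pressure}
Let $\mu_0$ be a Maxwell-J\"uttner distribution. Then the interior in $X$ of the set of stable equilibria contains positive, current free Schwartz functions $\mu$, for which the ratio between the largest and the smallest eigenvalue of the pressure tensor $\int p\otimes v\,\mu\ud p$ is arbitrarily large.
\end{corollary}

\subsection*{A necessary condition for stability}

The next result is a version of Proposition~\ref{prop:even} without symmetry assumption. We write
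\[
M^e(\theta):=\frac{M(\theta)+M(-\theta)}2-\int M\ud\sigma\,.
\]

\begin{theorem}[Thickness of the stable set]\label{th:thin}
There exist $\delta,C>0$ such that every stable $\mu\in X$ with $\|\mu-\mu_0\|_X\le\delta$ satisfies
\[
\|M^e\|_{H^{-2}(\Sp)}\le C\|\mu-\mu_0\|_X^2\,.
\]
Consequently, for $\eps\le\delta$, every ball of stable equilibria contained in $\{\|\mu-\mu_0\|_X\le\eps\}$ has a radius of at most $C\eps^2$.
\end{theorem}

\subsection*{Rigidity for massless particles}

For $m=0$ stability depends on $\mu$ only through $M$ (Lemma~\ref{lem:disp}). This is the hard-loop model used for quark-gluon plasmas in \cite{ALM}. Close to isotropy, the exceptions noted there are the only ones.

\begin{theorem}[Local classification for $m=0$]\label{th:massless}
Let $m=0$. There exists $\delta>0$ such that an equilibrium with $\|M-1\|_{H^{45}(\Sp)}\le\delta$ is stable if and only if
\[
M(\theta)=\frac{c}{(1-\beta\cdot\theta)^2}\qquad\mbox{for some }c>0\mbox{ and }\beta\in\R^3\,,\ |\beta|<1\,.
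\]
\end{theorem}

The regularity assumptions in these results have not been optimized.

\section{The dispersion relation}\label{sec:disp}

\subsection*{Reduction to a matrix}

In this section $m\in\{0,1\}$. For $k\ne0$ we set
\[
\kappa=|k|\,,\qquad n=\frac k\kappa\,,\qquad z=\frac\omega\kappa\,,\qquad u=n\cdot v\,,\qquad w=v-un\,.
\]
Since the position variable will not appear again, we write $z=x+iy$. Products denoted by a dot or a colon are bilinear, and $\xi^*$ is the conjugate transpose of $\xi$. Let $\nu$ be the image of the measure $\mu\ud p/\gamma$ under $p\mapsto v$, and let $\bar\nu$ be its total mass. The image of $\nu$ under $v\mapsto v/|v|$ is $M\ud\sigma$. For $m=0$ we have $\ud\nu=M\ud\sigma$. The following computation is classical.

\begin{lemma}\label{lem:disp}
The equilibrium $\mu$ is unstable if and only if the matrix
\[
D(z,\kappa,n)=\begin{pmatrix}-\kappa^2-L&-U^{\top}\\-U&\kappa^2(1-z^2)\Id+T\end{pmatrix}\,,
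\]
acting on $\xi=(\phi,A)\in\C\times\C^3$ with $n\cdot A=0$, is singular for some $\im z>0$, $\kappa>0$, $n\in\Sp$. Here
\begin{equation}\label{LUT}
L=-\int\frac{1-u^2}{(z-u)^2}\ud\nu\,,\quad U=\int\frac{(1-uz)w}{(z-u)^2}\ud\nu\,,\quad T=\bar\nu\,\Id+(1-z^2)\int\frac{w\otimes w}{(z-u)^2}\ud\nu\,.
\end{equation}
With the real symmetric matrix $N=\int(\Id-v\otimes v)\ud\nu=-\int v\otimes\nabla_p\mu\ud p$ we have
\begin{equation}\label{form}
\xi^*D\xi=-\kappa^2|\phi|^2+\kappa^2(1-z^2)|A|^2+A^*NA+\int|\phi-w\cdot A|^2\,\frac{n\cdot\nabla_p\mu}{u-z}\ud p\,.
\end{equation}
\end{lemma}

\begin{proof}
A growing mode has $(E,B)\neq0$. For $k=0$ the equations give $B=0$ and $\omega^2E=NE$, which is impossible since $N\ge0$. For $k\ne0$ the homogeneous Maxwell equations are equivalent to $E=-ik\phi+i\omega A$, $B=ik\times A$ with a unique $\xi=(\phi,A)$ satisfying $n\cdot A=0$. The Vlasov equation is then solved by
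\[
f=A\cdot\nabla_p\mu+(\phi-w\cdot A)\frac{n\cdot\nabla_p\mu}{u-z}\,.
\]
Gauss' law and the transverse part of Amp\`ere's law read
\[
-\kappa^2\phi+\int f\ud p=0\,,\qquad \kappa^2(1-z^2)A-\int wf\ud p=0\,.
\]
The longitudinal part follows from Gauss' law and from charge conservation. We define $D\xi$ by the left hand sides, which gives \eqref{form}. An integration by parts with $n\cdot\nabla_pu=(1-u^2)/\gamma$ and $n\cdot\nabla_pw=-uw/\gamma$ gives \eqref{LUT}.
\end{proof}

\subsection*{The logarithmic potential}

For $\im z>0$ we define, with the principal branch of the logarithm,
\[
\Psi(z,n):=\int\log(z-n\cdot v)\ud\nu\,,\qquad G:=(1-z^2)\partial_z\Psi+\bar\nu z\,.
\]
These quantities depend linearly on $\mu$, and we write $\nu_h,\Psi_h$ if $\mu$ is replaced by a function $h$ of arbitrary sign. From now on $\nabla$, $\nabla^2$, and $\Delta$ without subscript are the gradient, the Hessian, and the Laplacian with respect to $n\in\Sp$.

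\begin{lemma}\label{lem:pot}
The coefficients \eqref{LUT} satisfy
\begin{equation}\label{pot}
L=\partial_zG\,,\qquad U=\nabla G-z\nabla\Psi\,,\qquad T=zG\,\Id-(1-z^2)\nabla^2\Psi\,.
\end{equation}
\end{lemma}

\begin{proof}
From $\nabla u=w$ and $\nabla^2u=-u\,\Id$ we obtain
\[
\nabla\Psi=-\int\frac{w\ud\nu}{z-u}\,,\qquad \nabla^2\Psi=-\int\frac{w\otimes w}{(z-u)^2}\ud\nu+(z\partial_z\Psi-\bar\nu)\Id\,.
\]
The second identity gives $T$. For $L$ and $U$ we insert $1-u^2=(1-z^2)+2z(z-u)-(z-u)^2$ and $1-uz=(1-z^2)+z(z-u)$ in \eqref{LUT}.
\end{proof}

Boundary values will be needed on the sets $\Omega_r:=\{z:\,|z|\le r,\ \im z\ge0\}\times\Sp$.

\begin{lemma}\label{lem:reg}
For $m=1$ we have $\|\Psi_h\|_{C^7(\Omega_{1/2})}+|\bar\nu_h|\le C\|h\|_X$. For $\ud\nu=M\ud\sigma$ we have $\|\Psi\|_{C^7(\Omega_{1/2})}+|\bar\nu|\le C\|M\|_{C^7}\le C\|M\|_{H^9}$.
\end{lemma}

\begin{proof}
If $\rho(\cdot,n)$ denotes the density of $u$ under $\nu$, then
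\[
\Psi(x+iy,n)=\int\log(iy-s)\,\rho(x+s,n)\ud s\,.
\]
The kernel is continuous in $y\ge0$ with values in $L^1_{loc}$. By holomorphy all derivatives can be taken with respect to $x$ and $n$. It therefore suffices to estimate $\rho$.

For $m=1$ the measure $\nu_h$ has the density $\gamma^4h$ in the unit ball, and $\nabla_v=\gamma(\Id+p\otimes p)\nabla_p$. Its derivatives with respect to $v$ up to order $7$ are thus bounded by $C\gamma^{-1}\|h\|_X$. Extended by zero, the density belongs to $C^7(\R^3)$, and its Radon transform $\rho$ belongs to $C^7(\R\times\Sp)$, with norms at most $C\|h\|_X$.

For $\ud\nu=M\ud\sigma$ the function $2\rho(u,n)$ is the mean of $M$ over the circle $n\cdot\theta=u$. It is $C^7$ in $n$, uniformly for $|u|\le1$, and jointly $C^7$ for $|u|<1$. We cut off smoothly between $|u|=3/4$ and $|u|=7/8$. In the outer part the logarithm is smooth for $|z|\le1/2$.
\end{proof}

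For an isotropic equilibrium $\mu_0=\Phi(\gamma)$ with $\Phi'<0$, the functions $\Psi_0$, $G_0$, and $\rho_0$ do not depend on $n$, and $U_0=0$. By \eqref{form} and by the symmetry $u\to-u$,
\begin{equation}\label{axis}
L_0(iy)=\int\frac{u^2|\Phi'|}{u^2+y^2}\ud p>0\,,\qquad T_0(iy)=\int\frac{y^2|\Phi'|}{u^2+y^2}\,w\otimes w\ud p>0\qquad\mbox{for }y>0\,.
\end{equation}
Since $\rho_0$ is even, we also have
\begin{equation}\label{ab}
G_0(z)=-ia+bz+O(|z|^2)\,,\qquad a=\pi\rho_0(0)>0\,,\quad b=L_0(0)=\int|\Phi'|\ud p>0\,.
\end{equation}
For $m=0$ and $M=1$ we may take $\Phi(\gamma)=e^{-\gamma}/(4\pi)$, and then $a=\pi/2$, $b=2$.

\section{Stabilization by asymmetry -- proof of Theorem \ref{th:open} and Corollary \ref{cor:pressure}}\label{sec:stab}

\subsection*{Growing modes are slow}

\begin{lemma}\label{lem:loc}
For every $r\in(0,1)$ there exists $\eta>0$ such that, for $\mu=\mu_0+h$ with $\|h\|_X\le\eta$, the matrix $D$ is invertible for all $\kappa>0$, $n\in\Sp$, and $\im z>0$ with $|z|\ge r$.
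\end{lemma}

\begin{proof}
The total variation of $\nu_h$ is at most $C\eta$, and we may assume $\mu>0$.

\emph{Step 1: Large $z$.} Let $J=\mathrm{diag}(z,\Id)$ and $\zeta=1/z$. Then
\[
JDJ=\kappa^2\begin{pmatrix}-z^2&0\\0&(1-z^2)\Id\end{pmatrix}+P(\zeta)\,,
\]
where, by \eqref{LUT},
\[
P(\zeta)=\int\begin{pmatrix}1-u^2&(u-\zeta)w^\top\\(u-\zeta)w&(1-u\zeta)^2\Id-(1-\zeta^2)w\otimes w\end{pmatrix}\frac{\ud\nu}{(1-u\zeta)^2}\,.
\]
This matrix is holomorphic and uniformly bounded for $|\zeta|\le1/2$, and it is real symmetric for real $\zeta$. Moreover $P(0)\ge\int(1-|v|^2)\ud\nu\ge c>0$. If $JDJ\xi=0$ with $|\xi|=1$, then $\kappa^2(z^2-|A|^2)=\xi^*P(\zeta)\xi$. For large $|z|$ the real and imaginary parts give
\[
\kappa^2(x^2-y^2)\ge\frac c2\,,\qquad 2\kappa^2|x|y\le C|\im\zeta|=\frac{Cy}{|z|^2}\,.
\]
Hence $y\le|x|\le C/c$. So there exists $R_0>1$, independent of $h$, such that $D$ is invertible for $|z|\ge R_0$.

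\emph{Step 2: Close to the imaginary axis.} We have
\[
\re\big[(-\bar\phi,\bar A)\cdot D\xi\big]\ge\kappa^2\big(|\phi|^2+(1-x^2)|A|^2\big)+\re L\,|\phi|^2+\re(A^*TA)-2|U||\phi||A|\,.
\]
For $y\ge r/2$ the coefficients \eqref{LUT} are Lipschitz in $\nu$ with respect to the total variation, and continuous in $z$, uniformly in $n$. By \eqref{axis} there exists $x_0\in(0,r/2)$ such that, for small $\eta$, the right hand side is positive for $\xi\ne0$, $|x|\le x_0$, and $r/2\le y\le R_0$.

\emph{Step 3: The region $|x|\ge x_0$, $|z|\le R_0$.} Let $D\xi=0$, and put $e=|\phi-w\cdot A|^2$. The bound $|\nabla_ph|\le\eta|\Phi'|$ implies
\begin{equation}\label{key}
\sign(x)\int e\,\frac{n\cdot\nabla_ph}{|u-z|^2}\ud p\le\eta\int e\,\frac{|\Phi'|}{|u-z|^2}\ud p\,.
\end{equation}
We multiply the imaginary part of \eqref{form} by $\sign(x)/y$ and use $n\cdot\nabla_p\mu_0=-u|\Phi'|$. This gives
\[
2\kappa^2|x||A|^2+\int e\,|\Phi'|\,\frac{u\sign(x)-\eta}{|u-z|^2}\ud p\le0\,.
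\]
The reflection of $p$ in the plane $n^\perp$ changes the sign of $u$ and preserves $e|\Phi'|$. Averaging over it yields
\begin{equation}\label{sym}
\int e\,|\Phi'|\,\frac{2u^2|x|-\eta(u^2+|z|^2)}{|u^2-z^2|^2}\ud p\le0\,.
\end{equation}
For small $\eta$ the set $|u|\ge x_0/2$ contributes at least $c|\xi|^2$, since $1$ and the two components of $w$ are linearly independent there. On its complement the denominator is at least $(x_0/2)^4$, and the contribution is at least $-C\eta|\xi|^2$. Thus $\xi=0$ if $\eta$ is small enough.
\end{proof}

\begin{remark}\label{rem:iso}
For $h=0$, inequality \eqref{sym} with $\eta=0$ excludes all $x\ne0$, and \eqref{axis} excludes $x=0$. This recovers the known stability of $\mu_0$, and the argument is also valid for $m=0$.
\end{remark}

\subsection*{Construction of the perturbation}

\begin{lemma}\label{lem:geo}
Let $V(n)=n_1n_2n_3$. There exist an even real polynomial $W$ of degree $6$ and $c_0>0$ such that
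\begin{equation}\label{geo}
(\nabla^2V)^2-\nabla^2W\ge c_0\,\Id\qquad\mbox{on }\Sp\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set of unit tangent vectors $(n,\tau)$ with $\nabla^2V(n)\tau=0$, and let $q=n_1^2n_2^2+n_2^2n_3^2+n_3^2n_1^2$. We claim that
\begin{equation}\label{claim}
(n,\tau)\in\mathcal K\,,\quad \tau\cdot\nabla V=0\qquad\Longrightarrow\qquad\nabla^2q(\tau,\tau)=-2\,.
\end{equation}
Denote by $H$ the Euclidean Hessian of the cubic $n_1n_2n_3$. By homogeneity, $\nabla^2V\tau$ is the tangential part of $H\tau-3V\tau$, and $n\cdot H\tau=2\tau\cdot\nabla V$. The assumptions of \eqref{claim} therefore imply $H\tau=3V\tau$.

If $V\ne0$, we write $\tau_j=n_jt_j$. Then $0=\tau\cdot\nabla V=V(t_1+t_2+t_3)$, so that $(H\tau)_j=-Vt_j/n_j$. This leads to $(1+3n_j^2)t_j=0$ for all $j$, which contradicts $|\tau|=1$. Hence $V=0$, say $n_3=0$, and
\[
H\tau=(n_2\tau_3,\ n_1\tau_3,\ n_2\tau_1+n_1\tau_2)=0\,.
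\]
It follows that $\tau=\pm(-n_2,n_1,0)$ and $n_1^2=n_2^2$. Along the geodesic $(\cos t,\sin t,0)$ we have $q=(1-\cos4t)/8$, and \eqref{claim} is proven.

On $\mathcal K$ we have $\nabla^2(V^2)(\tau,\tau)=2(\tau\cdot\nabla V)^2$. By \eqref{claim} and compactness, $\nabla^2(q-C_1V^2)(\tau,\tau)<0$ on $\mathcal K$ for large $C_1$, and thus also in an open neighbourhood of $\mathcal K$. Outside this neighbourhood $|\nabla^2V\tau|$ has a positive lower bound. Therefore $W=\delta(q-C_1V^2)$ satisfies \eqref{geo} for small $\delta>0$.
\end{proof}

Since $m=1$, the speed $|v|=r/\sqrt{1+r^2}$ is not constant as a function of $r=|p|$. So we can choose $\chi\in C_c^\infty((0,\infty))$ with
\begin{equation}\label{chi}
4\pi\int_0^\infty\chi\,r^2\ud r=1\,,\qquad\int_0^\infty\chi\,\frac{r^2}{|v|}\ud r=0\,.
\end{equation}
For a real spherical harmonic $Y$ of degree $l\ge2$ let $h[Y](p)=\gamma\,\chi(|p|)\,Y(p/|p|)$. This function carries neither mass nor current. With the function $F_l$ of Appendix A, its potential is
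\[
\Psi_{h[Y]}(z,n)=4\pi Y(n)\int_0^\infty\chi\,r^2F_l(z/|v|)\ud r=F_l(0)Y(n)+O(|z|^2)\,.
\]
The function $V$ is a spherical harmonic of degree $3$, and $W=W_0+W_2+W_4+W_6$ with spherical harmonics $W_l$ of degree $l$. By \eqref{Fl}, $F_3(0)=-i\pi/16$, and $F_l(0)$ is real and nonzero for even $l$. We set
\[
h_1=-\frac{16a}{\pi}\,h[V]\,,\qquad h_2=\sum_{l=2,4,6}\frac{b}{F_l(0)}\,h[W_l]\,,
\]
with the consequence
\begin{equation}\label{jets}
\Psi_{h_1}(0,\cdot)=iaV\,,\qquad\partial_z\Psi_{h_1}(0,\cdot)=0\,,\qquad\nabla^2\Psi_{h_2}(0,\cdot)=b\nabla^2W\,.
\end{equation}

\subsection*{Absence of slow modes}

\begin{lemma}\label{lem:slow}
There exist $r\in(0,1/4]$ and $c_1,\eps_1,C>0$ with the following property. If $0<\eps\le\eps_1$ and
\begin{equation}\label{small}
\mu=\mu_0+\eps h_1+\eps^2h_2+h\,,\qquad\|\Psi_h\|_{C^7(\Omega_{1/4})}+|\bar\nu_h|\le c_1\eps^2\,,
\end{equation}
then $D$ is invertible with $\|D^{-1}\|\le C\eps^{-2}$ for all $(z,n)\in\Omega_r$ and $\kappa\ge0$.
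\end{lemma}

\begin{proof}
Put $\vartheta=|z|+\eps$. All implied constants are independent of $\kappa$, $n$, $c_1\le1$, and of the small numbers $r,\eps$. By \eqref{ab} and \eqref{jets},
\[
G=-ia+bz+O(\vartheta^2)\,,\qquad\nabla^2\Psi=ia\eps\nabla^2V+b\eps^2\nabla^2W+O(\vartheta^3+c_1\eps^2)\,.
\]
Similarly \eqref{pot} gives $L=b+O(\vartheta)$ and $U=O(\vartheta^2)$. In particular $|\kappa^2+L|\ge b/2$. By the formula for the inverse of a block matrix it suffices to show $|S_\kappa A|\ge c_1\eps^2$ for all $|A|=1$, where
\begin{align}
S_\kappa&:=\kappa^2(1-z^2)\Id+T+\frac{U\otimes U}{\kappa^2+L}\label{schur}\\
&=\kappa^2(1-z^2)\Id-ia\big(z\,\Id+\eps\nabla^2V\big)+b\big(z^2\Id-\eps^2\nabla^2W\big)+O(\vartheta^3+c_1\eps^2)\,.\nonumber
\end{align}
Assume that $|S_\kappa A|<c_1\eps^2$. Since $\nabla^2V$ is real symmetric, the real part of $A^*S_\kappa A$ gives
\begin{equation}\label{real}
\kappa^2\re(1-z^2)+ay+b\big(x^2-y^2-\eps^2A^*\nabla^2WA\big)=O(\vartheta^3+c_1\eps^2)\,.
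\end{equation}
The first two terms are nonnegative, and therefore $\kappa^2+y=O(\vartheta^2)$. With this information \eqref{schur} implies
\[
xA+\eps\nabla^2VA=O(\vartheta^2)\,.
\]
It follows that $\vartheta\le C\eps+C\vartheta^2$, and thus $\vartheta=O(\eps)$ if $r$ and $\eps_1$ are small. Consequently $x^2-y^2=\eps^2|\nabla^2VA|^2+O(\eps^3)$. Now \eqref{real} and \eqref{geo} give
\[
bc_0\,\eps^2\le C(\eps+c_1)\,\eps^2\,,
\]
which is false for small $c_1$ and $\eps_1$.
\end{proof}

We fix $r$ and $c_1$ as in Lemma~\ref{lem:slow}, and then $\eta$ as in Lemma~\ref{lem:loc}. By Lemma~\ref{lem:reg}, for small $c$ and $\eps_0$ the equilibria in Theorem~\ref{th:open} are positive and satisfy the assumptions of both lemmas. Lemma~\ref{lem:disp} shows that they are stable, and Theorem~\ref{th:open} is proven.

\subsection*{Adding a dilute hot population}

Lemma~\ref{lem:loc} has used its assumption only through positivity of $\mu$, smallness of the total variation of $\nu_h$, and inequality \eqref{key}. We fix a small $\eps>0$ and a positive definite matrix $\Gamma$, and we add to $\mu_0+\eps h_1+\eps^2h_2$ the positive even function
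\[
h^R(p)=R^{-7/2}\exp(-p\cdot\Gamma p/R^2)\,,\qquad R\gg1\,.
\]
It belongs to $X$ if $\mu_0$ is a Maxwell-J\"uttner distribution. The mass of $\nu_{h^R}$ is $O(R^{-3/2})$. We show that its contributions to \eqref{small} and \eqref{key} also tend to zero as $R\to\infty$.

For \eqref{small} we split $h^R$ by a radial cutoff into parts supported in $|p|\le2$ and in $|p|\ge1$. The first one tends to zero in $X$. For the second one, $\nu$ is a superposition of measures on the spheres with radii $|v|\ge1/\sqrt2$. Their angular densities $M_s$, $s=|p|$, satisfy
\[
\int_1^\infty\|M_s\|_{C^7}\ud s\le CR^{-7/2}\int_0^\infty s\,e^{-cs^2/R^2}\ud s=O(R^{-3/2})\,.
\]
The second part of Lemma~\ref{lem:reg} applies with $z$ replaced by $z/|v|$. Hence $\Psi_{h^R}\to0$ in $C^7(\Omega_{1/4})$.

For \eqref{key} we may assume $x>0$ by symmetry. There exists $u_0\in(0,1)$, depending only on $\Gamma$, such that $u\ge u_0$ implies $n\cdot\Gamma p\ge0$, that is $n\cdot\nabla_ph^R\le0$. The density of $u$ under $|\nabla_ph^R|\ud p$ is at most
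\[
2\pi\int_0^\infty\sup_{|p|=s}|\nabla_ph^R|\,\frac{s^2}{|v|}\ud s=O(R^{-3/2})\,.
\]
Since $|u-z|^{-2}$ increases on $[-1,0]$, the left hand side of \eqref{key} for $h^R$ is therefore at most
\[
CR^{-3/2}|\xi|^2\int_{-1}^{u_0}\frac{\ud u}{|u-z|^2}\le C'R^{-3/2}|\xi|^2\int_{-u_0}^{u_0}\frac{\ud u}{|u-z|^2}\,.
\]
On $[-u_0,u_0]$ the density of $u$ under $e|\Phi'|\ud p$ is at least $c|\xi|^2$, because $\gamma^5|\Phi'|$ has a positive lower bound for $|v|\le(1+u_0)/2$. So $h^R$ satisfies \eqref{key} with $\eta=O(R^{-3/2})$.

All three bounds are subadditive. Thus for large $R$ the function $\mu=\mu_0+\eps h_1+\eps^2h_2+h^R$ is stable, together with a neighbourhood in $X$. Finally,
\[
R^{-1/2}\int p\otimes v\,\mu\ud p\ \longrightarrow\ \int\frac{p\otimes p}{|p|}\,e^{-p\cdot\Gamma p}\ud p\qquad\mbox{as }R\to\infty\,.
\]
For $\Gamma=\mathrm{diag}(1,j,j)$ the eigenvalue ratio of the limit tends to infinity with $j$. This proves Corollary~\ref{cor:pressure}.

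\section{A sum rule of second order -- proof of Theorem \ref{th:thin}}\label{sec:nec}

In this section the reference state is either $\mu_0$ with $m=1$, or $M=1$ with $m=0$. We assume
\begin{equation}\label{eta}
\|\Psi-\Psi_0\|_{C^7(\Omega_{1/2})}+|\bar\nu-\bar\nu_0|\le\eta
\end{equation}
with a small $\eta>0$, and we introduce $\psi:=(\Psi-\Psi_0)(0,\cdot)$, $g:=\partial_z(\Psi-\Psi_0)(0,\cdot)$, and
\begin{equation}\label{Q}
\Q:=\re\left[\frac1b\nabla g\cdot\nabla g+\frac ia\big(g\Delta\psi-\nabla^2g:\nabla^2\psi\big)-\frac b{a^2}\nabla^2\psi:\nabla^2\psi\right]\,.
\end{equation}

\begin{lemma}\label{lem:sum}
If $\eta$ is small enough and $\mu$ is stable, then $\Delta\re\psi\le\Q+C\eta^3$ on $\Sp$.
\end{lemma}

\begin{proof}
We fix $n$. All estimates will be uniform in $n$. Close to $z=0$ the matrix $S=T+U\otimes U/L$ is holomorphic in the upper half plane and $C^5$ up to the real axis. Its Taylor polynomial of degree $4$ has the form
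\[
S^\flat(z)=s(z)\Id+\mathcal R(z)\,,\qquad s(z)=-iaz+bz^2+\dots\,,\qquad\mathcal R(z)=\mathcal R_0+\mathcal R_1z+\dots\,,
\]
where $s$ is the Taylor polynomial of $zG_0$, and where the coefficients of $\mathcal R$ are $O(\eta)$. By \eqref{pot},
\begin{equation}\label{R01}
\mathcal R_0=-\nabla^2\psi+\frac1b\nabla g\otimes\nabla g+O(\eta^3)\,,\qquad\mathcal R_1=g\,\Id-\nabla^2g+O(\eta^2)\,.
\end{equation}
We fix $r>0$ such that $|s(z)|\ge a|z|/2$ for $|z|\le r$. By Rouch\'e's theorem $\det S^\flat$ has exactly two zeros $z_1,z_2$ in this disc, counted with multiplicity, and they are $O(\eta)$. The argument principle and an integration by parts give
\[
z_1+z_2=-\frac1{2\pi i}\oint_{|z|=r}\tr\log\Big(\Id+\frac{\mathcal R}s\Big)\ud z=\operatorname*{Res}_{z=0}\ \tr\Big(-\frac{\mathcal R}s+\frac{\mathcal R^2}{2s^2}\Big)+O(\eta^3)\,.
\]
Evaluating the residue we find
\[
ia(z_1+z_2)=\tr\mathcal R_0-\frac ia\tr(\mathcal R_0\mathcal R_1)-\frac b{a^2}\tr(\mathcal R_0^2)+O(\eta^3)\,,
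\]
and with \eqref{R01},
\begin{equation}\label{imsum}
a\im(z_1+z_2)=\Delta\re\psi-\Q+O(\eta^3)\,.
\end{equation}

It remains to show that stability implies $\im z_j\le3K\eta^3$ for a large constant $K$. The minimum modulus principle gives
\[
|\det S^\flat(z)|\ge c\,|z-z_1||z-z_2|\qquad\mbox{for }|z|\le r\,.
\]
Assume $\im z_1>3K\eta^3$. The circles around $z_1$ with radii $K\eta^3$ and $3K\eta^3$ lie in the open upper half plane, and one of them has a distance of at least $K\eta^3$ from $z_2$. On this circle $|\det S^\flat|\ge cK^2\eta^6$. If $3K\eta^2\le1$, then on the same circle $z=O(\eta)$, $S^\flat=O(\eta)$, and $S-S^\flat=O(\eta^5)$. Hence $|\det S-\det S^\flat|\le C\eta^6$, with $C$ independent of $K$.

For large $K$, Rouch\'e's theorem shows that $\det D(z,0,n)=-L\det S$ has a zero inside the circle and none on it. The same is then true for $\det D(z,\kappa,n)$ with small $\kappa>0$. By Lemma~\ref{lem:disp} this contradicts stability.
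\end{proof}

Since $\Delta\re\psi$ has mean zero and $\Q=O(\eta^2)$, a stable equilibrium satisfies
\begin{equation}\label{two}
\int\Q\ud\sigma\ge-C\eta^3\,,\qquad\|\Delta\re\psi\|_{L^1}\le C\eta^2\,.
\end{equation}
Up to an additive constant, $\re\psi(n)=\int\log|n\cdot\theta|\,M(\theta)\ud\sigma$. If $M_l$ denotes the component of $M$ of degree $l$, then \eqref{Fl} gives
\[
\Delta\re\psi=\sum_{l\ge2\ \mathrm{even}}\frac{M_l}{P_l(0)}\,.
\]
Now $|P_l(0)|\le1$ and the imbedding $L^1(\Sp)\subset H^{-2}(\Sp)$ imply
\begin{equation}\label{Me}
\|M^e\|_{H^{-2}}\le C\eta^2\,.
\end{equation}
For $m=1$, Lemma~\ref{lem:reg} permits the choice $\eta=C\|\mu-\mu_0\|_X$, and the first statement of Theorem~\ref{th:thin} follows. For the second one we fix $h\in X$ with $\|h\|_X=1/2$, whose angular density has a nonconstant even part. If the ball has the centre $\mu$ and the radius $t$, we apply the first statement to $\mu$ and to $\mu+th$. Since $M^e$ is linear in $\mu$, we obtain $t\le C\eps^2$.

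\section{Massless particles -- proof of Theorem \ref{th:massless}}\label{sec:massless}

Stability is not affected by multiplication of $\nu$ with a positive constant, which only rescales $\kappa$. By Appendix B it is also preserved if $\nu$ is replaced by its image under a Lorentz boost. The boost with velocity $\beta$ acts on $\Sp$ by the aberration map
\[
\Lambda_\beta(\theta)=\theta+\beta-(\beta\cdot\theta)\theta+O(|\beta|^2)\,,
\]
and it sends $\ud\sigma$ to $(1-|\beta|^2)(1-\beta\cdot\theta)^{-2}\ud\sigma$. Together with Remark~\ref{rem:iso} this shows that the densities listed in the theorem are stable.

Conversely, let $M$ be stable with $\|M-1\|_{H^{45}}\le\delta$. For $M=1$ the map $\beta\mapsto\int\Lambda_\beta(\theta)M\ud\sigma$ vanishes at $\beta=0$, where it has the derivative $\frac23\Id$. By the implicit function theorem it has a zero $\beta=O(\delta)$ for the given $M$. After this boost and a normalization we may assume
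\[
M=1+Y\,,\qquad Y=\sum_{l\ge2}Y_l\,,\qquad\|Y\|_{H^{45}}\le C\delta\,,
\]
with spherical harmonics $Y_l$ of degree $l$. We have to prove $Y=0$. Assume the contrary. By Lemma~\ref{lem:reg}, \eqref{eta} holds with $\eta=C\|Y\|_{H^9}>0$.

Let $Y^e$ and $Y^o$ be the even and odd parts of $Y$. By \eqref{Me} and interpolation,
\begin{equation}\label{Ye}
\|Y^e\|_{H^9}\le\|Y^e\|_{H^{-2}}^{3/4}\,\|Y^e\|_{H^{42}}^{1/4}\le C\eta^{3/2}\,.
\end{equation}
The expression \eqref{Q} is a bounded quadratic map $Y\mapsto\Q[Y]$ from $H^9$ to $L^\infty$. Therefore \eqref{two} and \eqref{Ye} give
\begin{equation}\label{Qo}
\int\Q[Y^o]\ud\sigma\ge-C\eta^{5/2}\,.
\end{equation}

All particles have the same speed, so there is no analogue of \eqref{chi}, and $g$ is tied to $\psi$. With $\lambda_l=l(l+1)$, $a=\pi/2$, and \eqref{Fl}, the functions belonging to $Y^o$ are
\[
\psi=ia\sum_{l\ \mathrm{odd}}\frac{P_l'(0)}{\lambda_l}\,Y_l\,,\qquad g=-\sum_{l\ \mathrm{odd}}\frac{Y_l}{P_l'(0)}\,.
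\]
Bochner's formula on $\Sp$ reads
\[
\int\nabla^2\varphi_1:\nabla^2\varphi_2\ud\sigma=\int(\Delta\varphi_1\,\Delta\varphi_2-\nabla\varphi_1\cdot\nabla\varphi_2)\ud\sigma\,.
\]
Using it together with $b=2$ and the abbreviation $d_l=P_l'(0)^2$, we obtain
\[
\int\Q[Y^o]\ud\sigma=\sum_{l\ \mathrm{odd}}\left(\frac{\lambda_l}{2d_l}-\lambda_l+2d_l\,\frac{\lambda_l-1}{\lambda_l}\right)\|Y_l\|_{L^2}^2\,.
\]
The coefficient vanishes for $l=1$, in agreement with Lorentz invariance, but $Y_1=0$. For $l\ge3$ we have $9/4\le d_l\le l\le\lambda_l/4$ by Appendix A. The coefficient is then at most $(\frac29-1+\frac12)\lambda_l\le-1$. So \eqref{Qo} implies $\|Y^o\|_{L^2}^2\le C\eta^{5/2}$. With \eqref{Ye} and the interpolation inequality $\|Y\|_{H^9}\le\|Y\|_{L^2}^{4/5}\|Y\|_{H^{45}}^{1/5}$ we arrive at
\[
\|Y\|_{L^2}^2\le C\|Y\|_{H^9}^{5/2}\le C\delta^{1/2}\|Y\|_{L^2}^2\,.
\]
For small $\delta$ this contradicts $Y\ne0$, and Theorem~\ref{th:massless} is proven.

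\section*{Appendix A: Potentials of spherical harmonics}

Let $Y$ be a spherical harmonic of degree $l\ge1$, let $P_l$ be the Legendre polynomial, and let $\lambda_l=l(l+1)$. The Funk-Hecke formula gives
\[
\int\log(z-n\cdot\theta)\,Y(\theta)\ud\sigma=F_l(z)Y(n)\,,\qquad F_l(z)=\frac12\int_{-1}^1\log(z-u)P_l(u)\ud u\,.
\]
The derivative $F_l'=Q_l$ is the Legendre function of the second kind. Integrating Legendre's equation from infinity we get $F_l=-(1-z^2)Q_l'/\lambda_l$. For $|x|<1$ one has $Q_l(x+i0)=\mathsf Q_l(x)-\frac{i\pi}2P_l(x)$. Here $\mathsf Q_l$ is real analytic, has the parity opposite to that of $P_l$, and satisfies $(1-x^2)(P_l\mathsf Q_l'-P_l'\mathsf Q_l)=1$ \cite[Chapter 14]{NIST}. Evaluation at $x=0$ gives
\begin{equation}\label{Fl}\tag{A.1}
F_l(0)=-\frac1{\lambda_lP_l(0)}\quad(l\mbox{ even})\,,\qquad F_l(0)=\frac{i\pi P_l'(0)}{2\lambda_l}\,,\quad F_l'(0)=-\frac1{P_l'(0)}\quad(l\mbox{ odd})\,.
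\end{equation}
For odd $l$ we have $|P_l'(0)|=l!!/(l-1)!!$, and $P_3'(0)=-3/2$. The numbers $d_l=P_l'(0)^2$ thus satisfy
\[
1\le\frac{d_{l+2}}{d_l}=\Big(\frac{l+2}{l+1}\Big)^2\le\frac{l+2}l\,,
\]
and induction gives $9/4\le d_l\le l$ for odd $l\ge3$.

\section*{Appendix B: Lorentz invariance of stability}

A boost turns a growing mode into a solution with a complex wave vector, so that the invariance of stability needs an argument. It is a general feature of causal theories \cite{Gavassino}. We verify it by the continuity method known from hyperbolic polynomials \cite{Garding}.

Let $\langle\cdot,\cdot\rangle$ be the bilinear Minkowski product on $\C^4$ with signature $(+,-,-,-)$, and let $\mathsf v=(1,v)$. On the tube
\[
\mathcal T=\{K=(\omega,k)\in\C^4:\ \im\omega>|\im k|\}
\]
we have $\langle K,K\rangle\ne0$, and $\langle K,\mathsf v\rangle\ne0$ for $|v|\le1$. Consider the quadratic form
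\[
\mathcal B_K(\alpha)=\langle K,K\rangle\langle\alpha,\alpha\rangle-\int\langle\alpha_v,\alpha_v\rangle\ud\nu\,,\qquad\alpha_v=\alpha-\frac{\langle\alpha,\mathsf v\rangle}{\langle K,\mathsf v\rangle}K\,,\qquad\alpha\in\C^4\,.
\]
Its determinant $\mathcal D(K)$ is holomorphic on $\mathcal T$. The integrand is homogeneous of degree zero in $\mathsf v$. Hence $\mathcal D$ does not change if $K$ and $\nu$ are boosted simultaneously. Since $\mathcal T$ is invariant, it suffices to show that $\nu$ is stable if and only if $\mathcal D$ has no zero in $\mathcal T$.

Let first $k\ne0$ be real. The form $\mathcal B_K(\alpha)-\langle K,\alpha\rangle^2$ has $K$ in its kernel. On the complementary space $\{\alpha=(\phi,A):n\cdot A=0\}$ it equals $\alpha\cdot D\alpha$, as a comparison with \eqref{LUT} shows. So $D$ is singular exactly if this kernel contains a nonzero vector orthogonal to $K$. Every null vector of $\mathcal B_K$ is orthogonal to $K$, as is seen by testing with $K$. Thus $D$ is singular exactly if $\mathcal D(K)=0$. For $k=0$ the form $\mathcal B_K=\omega^2\phi^2+A\cdot(N-\omega^2)A$ is nondegenerate. Therefore stability means that $\mathcal D$ has no zero in $\mathcal T$ with real $k$.

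Now let $\nu$ be stable, and let $K_1+iK_2\in\mathcal T$ with real $K_1,K_2$. With $e_0=(1,0,0,0)$ define
\[
\varphi_t(\zeta)=\mathcal D(K_1+\zeta K_2+ite_0)\,,\qquad t\ge0\,,\quad\im\zeta\ge0\,,\quad t+\im\zeta>0\,.
\]
The vectors $\zeta K_2+ite_0$ with $|\zeta|+t=1$, $t\ge0$, $\im\zeta\ge0$ form a compact set contained in $\mathcal T\cup\{\pm K_2\}$. In a neighbourhood of this set, $\langle K,K\rangle$ and $\langle K,\mathsf v\rangle$ stay away from zero. The two terms of $\mathcal B_K$ are homogeneous in $K$ of degrees $2$ and $0$. Hence $\varphi_t(\zeta)\ne0$ if $|\zeta|+t$ is large.

For $t>0$ stability excludes real zeros of $\varphi_t$. By the argument principle, the number of zeros in the upper half plane is independent of $t>0$, and it vanishes for large $t$. Since $\varphi_0\not\equiv0$, Hurwitz' theorem gives $\mathcal D(K_1+iK_2)=\varphi_0(i)\ne0$.

\end{document}
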